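\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{tikz}
\usepackage{geometry}

\title{A Hand Proof of Universality\\ for $8$-Vertex Origami Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$\par\medskip}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\T{\mathcal{T}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\maketitle

\begin{abstract}
Doyle, Lander, Schwartz and Trettel proved, with computer assistance, that
every flat torus embeds isometrically in $\R^3$ as a polyhedron modeled on
the $8$-vertex triangulation with degrees $4,6,6,6,6,6,7,7$. We give a short
proof in which every calculation appears on the page. We fold the torus onto
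a convex heptagon. The cyclic order of the vertices then yields both an
embedded lift and the invertibility of the cone angle Jacobian.
\end{abstract}

\section{Introduction}

\subsection{The Main Result}

Each lattice $\Lambda\subset\C$ gives a {\it flat torus\/} $\C/\Lambda$.
Suppose we triangulate this torus with straight edges and embed it in $\R^3$
by a map that is an affine isometry on each triangle. The result is an
{\it origami torus\/}, and the combinatorial type of the triangulation is said
to {\it realize\/} $\Lambda$. A type that realizes all lattices is
{\it universal\/}.

Let $\T=\T(46666677)$ be the triangulated torus with vertices $0,\ldots,7$ and
the following coherently oriented faces. The labels are those of [{\bf DLST}].
\begin{equation}
\label{faces}
\begin{array}{cccccccc}
012&152&145&174&043&136&264&375\\
031&024&167&257&276&347&356&465
\end{array}
\end{equation}
Its edges are all pairs of vertices except $05$, $06$, $07$ and $23$.
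We reprove the main theorem of [{\bf DLST}].

\begin{theorem}[Universality]
The triangulation $\T(46666677)$ realizes every lattice.
\end{theorem}

\subsection{History and Context}

Here are the main steps that led to the theorem. A fuller account is in
[{\bf DLST}].

\medskip\noindent$\bullet$
Burago and Zalgaller built origami tori in 1960 [{\bf BZ1}]. In 1995 they
obtained every lattice, using triangulations that vary with the lattice
[{\bf BZ2}].

\medskip\noindent$\bullet$
Lazarus and Tallerie [{\bf LT}] found a universal triangulation. It has
$1217$ vertices.

\medskip\noindent$\bullet$
In 2025, Schwartz [{\bf S}] showed that the least number of vertices of an
origami torus is $8$. Doyle and Schwartz [{\bf DS}] then reached almost every
lattice with $8$ vertices, by perturbing degenerate tori.

\medskip\noindent$\bullet$
In 2026, Lander [{\bf L}] reached the square and hexagonal lattices, the latter
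with $\T$. He lifted a planar torus vertically and corrected it horizontally.

\medskip\noindent$\bullet$
In November 2026, Doyle, Lander, Schwartz and Trettel [{\bf DLST}] proved the
Universality Theorem by applying this method to two families of planar tori.
For each family they certify $16$ areas, $70$ volumes and a $7\times7$ Jacobian
determinant over a region of moduli space, and they test $138$ edge--triangle
pairs. Theirs is the only earlier proof we know.

\subsection{Proof Strategy and Organization}

We keep the method of [{\bf DS}], [{\bf L}] and [{\bf DLST}], and prove the
version we need in \S\ref{sec:method}. Our planar tori also belong to the
$5$-parameter family discovered in [{\bf DLST}]. What is new is the use of
convexity to replace the certificates. There are three steps.

\medskip\noindent{\bf Step 1:}
In \S\ref{sec:family} we choose parameters so that seven vertices form a convex
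heptagon and the eighth lies just inside one side. In a suitable complex
coordinate the edge vectors factor, and we read off flatness and the lattice.

\medskip\noindent{\bf Step 2:}
In \S\ref{sec:lift} we lift the vertices to heights of very different sizes.
Embeddedness comes down to two small tables that depend only on the cyclic
order of the vertices.

\medskip\noindent{\bf Step 3:}
In \S\ref{sec:universality} we show that convexity makes the cone angle
Jacobian a weighted graph Laplacian. The maximum principle then gives its
rank.

\medskip
Several other ingredients are borrowed. Lemma~\ref{angles} is a form of
Kawasaki's condition for flat folding; see [{\bf H}]. The angle count that
ends the proof of Lemma~\ref{flat} is used in [{\bf L}]. Testing embeddedness
on edge--triangle pairs is standard [{\bf Sc}], as are the lexicographic
heights of Step 2 [{\bf GP}]. The last part of Step 3 is the classical argument
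for diagonally dominant matrices [{\bf Ta}]. We include proofs of what we use.

\subsection{Computer Calculations}

The proof needs none, and it does not rely on any calculation in the papers
above.

\section{Producing Origami Tori}
\label{sec:method}

\subsection{Polyhedral Tori}

A {\it polyhedral torus\/} $\Psi$ is a map $\T\to\R^3$ that is affine and
nondegenerate on each face. We identify it with its list of eight vertices.
It is {\it planar\/} if these lie in $\C=\R^2\times\{0\}$, and
{\it embedded\/} if it is injective.

\begin{lemma}
\label{disjoint}
$\Psi$ is embedded if and only if any two simplices of $\T$ without a common
vertex have disjoint images. In particular, embeddedness is an open condition.
\end{lemma}

\startproof
Suppose two distinct points have the same image, and subtract their vectors of
barycentric coordinates. The positive and negative parts of the difference,
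rescaled to have sum $1$, are points of vertex-disjoint simplices with the same
image. The converse is clear.
\endproof

Let $\theta_v$ be the sum of the face angles at $v$. There are $16$ faces, so
\begin{equation}
\label{total}
\theta_0+\cdots+\theta_7=16\pi.
\end{equation}
We call $\Psi$ {\it flat\/} if every $\theta_v$ equals $2\pi$. By
(\ref{total}) it suffices to know this for $v\ne3$. A flat $\Psi$ is
intrinsically some $\C/\Lambda$, and a loop on it develops to a path in $\C$
whose displacement is the {\it period\/} of the loop.

Consider the edge loops
\[
\gamma_1=(2,1,7,2),\qquad \gamma_2=(4,0,1,4).
\]
They meet only at $1$. They cross there, since the link of $1$ is the cycle
$0,3,6,7,4,5,2$. So they form a homology basis, and their periods generate
$\Lambda$. The {\it modulus\/} of $\Psi$ is the period of $\gamma_2$ divided by
the period of $\gamma_1$. It varies smoothly along smooth families of flat
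tori, because we can compute it by laying out fixed chains of faces in the
plane.

\subsection{Inflating}

If $\Psi$ is planar with vertices $p_v$ and $z\in\R^8$, the {\it lift\/}
$\Psi+z$ has vertices $(p_v,z_v)$. A {\it horizontal motion\/} is an element of
$\C^8$, to be added to the $p_v$.

\begin{proposition}
\label{inflate}
For $\xi\in\C$ near $\zeta$, let $\Psi(\xi)$ be a flat planar torus of modulus
$\xi$ that depends smoothly on $\xi$. Assume the following.
\begin{enumerate}
\item Some lift $\Psi(\zeta)+z$ is embedded.
\item The Jacobian of $(\theta_w)_{w\ne3}$ at $\Psi(\zeta)$, with respect to
some seven horizontal motions $U_1,\ldots,U_7$, is invertible.
\end{enumerate}
Then some embedded flat polyhedral torus has modulus $\zeta$.
\end{proposition}

\startproof
By the implicit function theorem there are smooth functions $s_j(\xi,t)$,
defined near $(\zeta,0)$ and vanishing when $t=0$, such that
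\[
\Psi(\xi,t)=\Psi(\xi)+\textstyle\sum_j s_j(\xi,t)U_j+tz
\]
is flat. Its modulus $\mu(\xi,t)$ is smooth, and $\mu(\xi,0)=\xi$. A second use
of the theorem gives a curve $\xi(t)$ with $\xi(0)=\zeta$ and
$\mu(\xi(t),t)=\zeta$. Now divide the heights in $\Psi(\xi(t),t)$ by $t$. This
does not affect embeddedness, and the result tends to $\Psi(\zeta)+z$ as
$t\to0$. So $\Psi(\xi(t),t)$ is embedded for small $t>0$.
\endproof

\section{The Flattened Tori}
\label{sec:family}

\subsection{The Family}

Up to a similarity, possibly reversing orientation, every lattice is
$\Z+\Z\zeta$ with
\begin{equation}
\label{domain}
\zeta=x+iy,\qquad 0\le x\le\tfrac12,\qquad y>0,\qquad |\zeta|\ge1.
\end{equation}
Given any $\zeta=x+iy$ with $y>0$, and parameters $a,c,\lambda\in(0,1)$, put
\[
\omega=c-\zeta,\qquad b=c-x,\qquad S=|\omega|^2,\qquad n=2b+1-a-c.
\]
We use the oblique coordinates $(X,Y)=X+Y/\omega$ on $\C$. They are positively
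oriented, because $\im(1/\omega)=y/S>0$. Define
\begin{equation}
\label{points}
\begin{aligned}
p_0&=(a,\,0), & p_6&=(c,\,0),\\
p_1&=\Bigl(1,\ \frac{(1-a)(1-c)}{\lambda}\Bigr), &
p_7&=\Bigl(1,\ S-\frac{n}{1-\lambda}\Bigr),\\
p_4&=(1-n,\,S), & p_5&=(0,\,S),\\
p_3&=(a+c-1-2b\lambda,\ \lambda S),\qquad & p_2&=(0,\,ac).
\end{aligned}
\end{equation}

Consider the two cyclic orders
\[
\text{Case I: }\ 2,0,6,1,7,4,5,3,\qquad\qquad
\text{Case II: }\ 2,6,0,1,7,4,5,3.
\]
We call eight points {\it well placed\/} if two conditions hold. First, the
seven other than $p_3$ are the corners of a convex heptagon, and run
counterclockwise in one of these orders. Second, when the heptagon is cut along
all its diagonals, $p_3$ lies in the open cell bordering the side $25$. These
conditions are open, and they imply that no three of the points are collinear.

\begin{center}
\begin{tikzpicture}[scale=1.25]
\foreach \sh/\xa/\xc/\cs in {0/1.3/2.8/I, 5.6/2.8/1.3/II}{
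\begin{scope}[shift={(\sh,0)}]
\coordinate (v0) at (\xa,0);
\coordinate (v6) at (\xc,0);
\coordinate (v1) at (4,1.1);
\coordinate (v7) at (4,2.7);
\coordinate (v4) at (2.6,4);
\coordinate (v5) at (0,4);
\coordinate (v3) at (0.3,2.1);
\coordinate (v2) at (0,1.1);
\draw[dotted] (0,0) rectangle (4,4);
\foreach \ea/\eb in {0/1,0/2,0/3,0/4,1/2,1/3,1/4,1/5,1/6,1/7,2/4,2/5,2/6,2/7,3/4,3/5,3/6,3/7,4/5,4/6,4/7,5/6,5/7,6/7}
  {\draw[gray] (v\ea)--(v\eb);}
\foreach \ea in {0,...,7}
  {\node[circle,draw,fill=white,inner sep=1pt] at (v\ea) {\scriptsize\ea};}
\node at (2,-0.6) {Case \cs};
\end{scope}}
\end{tikzpicture}

{\bf Figure 3.1:} Well placed points and the $24$ edges of $\T$ (schematic).
\end{center}

\begin{lemma}
\label{placed}
Let $\zeta$ satisfy (\ref{domain}). For small $\epsilon>0$, the points
(\ref{points}) are well placed when
\[
a=1-x-\epsilon,\qquad c=\tfrac34,\qquad \lambda=\tfrac12-4\epsilon.
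\]
\end{lemma}

\startproof
Write $p_v=(X_v,Y_v)$. We have $b\in[\frac14,\frac34]$, $a+c-1=b-\epsilon$ and
$n=b+\epsilon$. At $\epsilon=0$,
\[
Y_7-Y_1=2(Y_3-Y_2)=S-2ac=|\zeta|^2-1+(1-c)^2>0.
\]
So for small $\epsilon>0$ we have $a,n\in(0,1)$, $a\ne c$, $0<Y_1<Y_7<S$ and
$0<Y_2<S$. The seven points other than $p_3$ therefore span the rectangle
$[0,1]\times[0,S]$ with three corners cut off, as in Figure 3.1.

Next, $X_3=(8b-1)\epsilon>0$. As $\epsilon\to0$, the point $p_3$ tends to
$(0,S/2)$, which is strictly between the limits of $p_2$ and $p_5$. The other
five points have limits with $X\ge\frac14$. So all the diagonals avoid a fixed
neighborhood of $(0,S/2)$, and $p_3$ is eventually in the required cell.
\endproof

\begin{remark}
With $a=1-2u$ and $c=1-2k$, the similarity $p\mapsto i\omega(p-a)/(2y)$ turns
(\ref{points}) into the formulas of [{\bf DLST}, \S3.1]. Our values of $a$ and
$\lambda$ are close to those of Family 2 there.
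\end{remark}

\subsection{The Folding Pattern}

Let $\Psi$ be a planar torus with well placed vertices. Sliding $p_3$ just
across the side $25$ produces a convex octagon and reverses only the triple
$235$. So every other triple is oriented according to the cyclic order. In both
cases, the faces in the top row of (\ref{faces}) are {\it positive\/}
(counterclockwise) and those in the bottom row are {\it negative\/}.

An edge between faces of opposite signs is a {\it crease\/}. We direct it along
the boundary of its positive face. From the top row of (\ref{faces}) we get
\begin{equation}
\label{creases}
\begin{array}{c|cccccc|c}
v&\ 0\text{ or }6\ &1&7&4&5&2&3\\ \hline
w\text{ with }v\to w&1,4&7,3&4,5&5,3,2&3,2&0,6&0,6,7\\
w\text{ with }w\to v&3,2&0,6&3,1&0,6,7&7,4&4,5&1,4,5
\end{array}
\end{equation}
Let $\alpha_{vw}=\alpha_{wv}\in\R/\pi\Z$ be the direction of the line $p_vp_w$.

\begin{lemma}
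\label{angles}
$\displaystyle\theta_v\equiv2\sum_{w\to v}\alpha_{vw}-2\sum_{v\to w}\alpha_{vw}
\pmod{2\pi}$.
\end{lemma}

\startproof
Modulo $2\pi$, an oriented face $vww'$ of sign $\pm$ has angle
$\pm(\arg(p_{w'}-p_v)-\arg(p_w-p_v))$ at $v$. In the sum around $v$, the two
terms belonging to an edge cancel unless the edge is a crease. For a crease
they are equal, with the stated sign.
\endproof

\subsection{Flatness and the Modulus}

\begin{lemma}
\label{flat}
Whenever the points (\ref{points}) are well placed, they form a flat torus.
\end{lemma}

\startproof
For real $r,s$ and complex $o,\eta$ with $\eta\ne0$, the four points
\[
P=o+r,\qquad Q=o+s,\qquad V=o+r+s-\eta,\qquad W=o+rs/\eta
\]
satisfy
\begin{equation}
\label{factor}
W-P=\frac{r(V-P)}{\eta},\quad W-Q=\frac{s(V-Q)}{\eta},\quad
W-V=\frac{(V-P)(V-Q)}{\eta}.
\end{equation}
In our coordinates $\bar\omega=(0,S)$, so $\omega=(2b,-S)$. Hence
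(\ref{points}) contains three such quadruples:
\[
\begin{array}{c|cccc}
P,Q,V,W&o&r&s&\eta\\ \hline
p_0,p_6,p_4,p_2&(0,0)&a&c&\omega\\
p_0,p_6,p_3,p_1&(1,0)&a-1&c-1&\lambda\omega\\
p_4,p_5,p_3,p_7&(1,S)&-n&-1&(\lambda-1)\omega
\end{array}
\]
Let $\beta$ be the direction of $1/\omega$. Then $\alpha_{45}=0$ and
$\alpha_{17}=\alpha_{25}=\beta$, and (\ref{factor}) gives
\[
\begin{aligned}
\alpha_{02}&=\alpha_{04}+\beta,\quad&\alpha_{26}&=\alpha_{46}+\beta,\quad&
\alpha_{24}&=\alpha_{04}+\alpha_{46}+\beta,\\
\alpha_{01}&=\alpha_{03}+\beta,&\alpha_{16}&=\alpha_{36}+\beta,&
\alpha_{13}&=\alpha_{03}+\alpha_{36}+\beta,\\
\alpha_{47}&=\alpha_{34}+\beta,&\alpha_{57}&=\alpha_{35}+\beta,&
\alpha_{37}&=\alpha_{34}+\alpha_{35}+\beta.
\end{aligned}
\]
With these substitutions, the incoming and outgoing directions have the same
sum in every column of (\ref{creases}). For instance, both sums are
$\alpha_{04}+\alpha_{46}+\alpha_{34}+\beta$ when $v=4$. By Lemma~\ref{angles},
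each $\theta_v$ is a positive multiple of $2\pi$. By (\ref{total}), each equals
$2\pi$.
\endproof

The next calculation reverses the first steps of the derivation in
[{\bf DLST}, \S3.3].

\begin{lemma}
\label{modulus}
The flat torus in Lemma~\ref{flat} has modulus $\zeta$.
\end{lemma}

\startproof
Let $R_{vw}$ be the reflection in the line $p_vp_w$. The positive faces
$012,152,145,174$ form a fan about $1$, which we develop by the identity. The
negative faces $167$ and $276$, reached across $17$, are then developed by
$R_{17}$. The negative face $024$, reached across $02$, is developed by
$R_{02}$. So $\gamma_1$ develops to a path from $p_2$ to $R_{17}(p_2)$, and
$\gamma_2$ to a path from $R_{02}(p_4)$ to $p_4$.

Reflection in the line $q+\R d$ displaces $p$ by $2id\,\im((q-p)/d)$.
For $R_{17}$ take $q=p_1$ and $d=1/\omega$, and note that
$\omega(p_1-p_2)\in\omega+\R$. For $R_{02}$ take $q=p_0$ and $d=\zeta/\omega$,
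noting that $p_2-p_0=a\zeta/\omega$ and $p_4-p_0=\zeta$. Since $\im\omega=-y$,
the two periods are
\[
R_{17}(p_2)-p_2=-2iy/\omega,\qquad p_4-R_{02}(p_4)=-2iy\,\zeta/\omega.
\]
Their ratio is $\zeta$.
\endproof

\section{The Lifting Property}
\label{sec:lift}

This section uses only the cyclic order, and not the formulas (\ref{points}).

\begin{proposition}
\label{lift}
Every planar torus with well placed vertices has an embedded lift.
\end{proposition}

In the plane, two edges cross exactly when their ends alternate in the cyclic
order, except that $25$ crosses nothing. The only vertex inside a face is $3$,
which lies in $152$ and $257$. An {\it overlap\/} is a pair of crossing edges,
or one of the pairs $(3,152)$ and $(3,257)$. We only consider lifts in which,
at each overlap, one simplex passes strictly over the other.

Suppose an edge $e$ and a face $F$ share no vertex but meet in the plane. They
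meet in a segment, and each {\it end\/} of the segment is an overlap. We say
that $e$ {\it pierces\/} $F$ if it is over $F$ at one end and under $F$ at the
other.

\begin{lemma}
\label{pierce}
If no edge pierces a face, the lift is embedded.
\end{lemma}

\startproof
We apply Lemma~\ref{disjoint} to two vertex-disjoint simplices. If they have at
most four vertices in all, they either are disjoint in the plane or form an
overlap. For an edge and a face, the height difference is affine along their
common segment and has the same sign at both ends. Finally, two triangles in
$\R^3$ can meet only if an edge of one meets the other.
\endproof

Now take $N$ large and try the following heights, with all the others zero.
Their signs and sizes were suggested by the numerical heights in
[{\bf DLST}, \S4].
\[
\begin{array}{llllll}
\text{Case I:}&z_7=N^4,&z_1=-N^3,&z_2=N^2,&z_4=N.\\
\text{Case II:}&z_7=N^5,&z_2=-N^4,&z_5=-N^3,&z_4=-N^2,&z_3=-N.
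\end{array}
\]
We rank the vertices by $|z_v|$, and call the top-ranked vertex of a set its
{\it leader\/}. Every overlap includes a vertex of nonzero height, since the
edges among $0,3,5,6$ do not cross. The height difference at an overlap is a
linear form in four heights, with positive coefficients on one simplex and
negative coefficients on the other. So for large $N$ the leader decides each
overlap: {\it its simplex passes over if its height is positive, and under if
its height is negative.}

The {\it base\/} of a face is the side opposite its leader.

\begin{lemma}
\label{base}
Suppose $e$ pierces $F$, and let $v$ be the leader of their five vertices. Then
$v\in F$, and $e$ crosses the base of $F$. The base passes under $e$ if
$z_v>0$, and over $e$ if $z_v<0$.
\end{lemma}

\startproof
If $v$ belonged to the overlaps at both ends, it would decide them the same
way. So one end does not involve $v$.

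Suppose $v\in e$. Then that end is $(3,F)$, so $F$ is $152$ or $257$. Since $v$
outranks the vertices of $F$, we must have $v=7$ and $F=152$. But the leader of
$(3,152)$ is $1$ in Case I and $2$ in Case II, and its height is negative. So
$e=37$ is over $F$ at both ends, a contradiction.

Hence $v\in F$, and the end that does not involve $v$ is on the base. At the
other end, $F$ is over $e$ exactly when $z_v>0$. At the base the opposite must
hold.
\endproof

\noindent{\bf Proof of Proposition~\ref{lift}:}
For each $v$ of nonzero height we list the bases of the faces led by $v$. We
also list all crossings of these bases by edges whose ends both rank below $v$.
To check a row, delete $v$ and all higher-ranked vertices from Figure 3.1.

In Case I the cyclic order is $2,0,6,1,7,4,5,3$, and we get the following.
\begin{center}
\begin{tabular}{cc|l|l}
$v$&$z_v$&bases&crossings\\ \hline
7&$+$&14, 16, 25, 26, 34, 35&26 over 01, 03, 04;\quad 34 over 15, 56\\
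1&$-$&02, 03, 25, 36, 45&03 under 24, 26;\quad 36 under 04, 24\\
2&$+$&04, 46&04 over 36, 56\\
4&$+$&03, 56&none
\end{tabular}
\end{center}
The bases pass over when $z_v>0$ and under when $z_v<0$. By Lemmas~\ref{base}
and~\ref{pierce}, the lift is embedded.

In Case II the cyclic order is $2,6,0,1,7,4,5,3$, and we get the following.
\begin{center}
\begin{tabular}{cc|l|l}
$v$&$z_v$&bases&crossings\\ \hline
7&$+$&14, 16, 25, 26, 34, 35&16 over 02, 03, 04;\quad 34 over 15, 56\\
2&$-$&01, 04, 15, 46&04 under 13, 16;\quad 15 under 04, 34, 46;\\
 & & &46 under 03, 13;\quad {\bf 04 and 46 over 15}\\
5&$-$&14, 36, 46&46 under 03, 13\\
4&$-$&03&03 under 16\\
3&$-$&01, 16&none
\end{tabular}
\end{center}
By Lemma~\ref{base}, the only possible piercings come from the bold entry: the
edge $15$ may pierce $024$ and $264$. We remove them by lowering vertex $5$.

Let $h$ be the affine function with $h(p_v)=z_v$ for $v=0,2,4$, and replace
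$z_5$ by $h(p_5)$. We have $h=-N^4\ell+O(N^2)$, where $\ell$ is the affine
function that vanishes on the line $04$ and equals $1$ at $p_2$. By the cyclic
order, $\ell$ is positive at $p_5$ and $p_6$ and negative at $p_1$. So the new
$z_5$ is negative and of order $N^4$, like $z_2$. An overlap can therefore
change only if it omits $7$ and has $2$ and $5$ in different simplices. There
are four of these: $56$ crosses $02$, $12$ and $24$, and $15$ crosses $24$.

The lifted vertices $0,2,4,5$ now lie on the graph of $h$, with $6$ above it
and $1$ below it. So $56$ passes over $02$, $12$ and $24$, as it did before,
while $15$ now passes under $24$. The only edge--face pairs having this last
crossing as an end are $(15,024)$ and $(15,264)$, since both faces containing
$15$ share a vertex with $24$. As $15$ now passes under $04$, $24$ and $46$, it
pierces neither face. By Lemma~\ref{pierce}, the new lift is embedded.
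\endproof

\section{Universality}
\label{sec:universality}

\subsection{Adjusting the Cone Angles}

\begin{lemma}
\label{jacobian}
At any planar torus with well placed vertices, there are seven horizontal
motions with respect to which $(\theta_w)_{w\ne3}$ has invertible Jacobian.
\end{lemma}

\startproof
Let $v\ne3$, and go around the cyclic order starting from $v$. By
(\ref{creases}), all the $w$ with $v\to w$ come before all the $w$ with
$w\to v$. Since $p_v$ is a corner of the heptagon, it sees its neighbors in
this order, within an angle less than $\pi$. (The one exception is that $p_5$
sees $2$ before $3$. This is harmless, as both are outgoing.) So some line
through $p_v$ strictly separates the outgoing creases from the incoming ones.

Move $p_v$ along this line at unit speed, keeping the other vertices fixed. For
one of the two directions of travel, $\alpha_{vw}$ has positive derivative when
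$v\to w$ and negative derivative when $w\to v$. Let $J_{vw}$ be the derivative
of $\theta_w$ under this motion. For $w\ne v$, Lemma~\ref{angles} applied at $w$
shows that $J_{vw}>0$ if $vw$ is a crease, and $J_{vw}=0$ otherwise. Also
$\sum_wJ_{vw}=0$ by (\ref{total}).

Let $f$ be in the kernel of the matrix $(J_{vw})_{v,w\ne3}$, and set $f_3=0$.
Then
\[
\sum_{w\ne v}J_{vw}\,(f_w-f_v)=0\qquad\text{for all }v\ne3.
\]
So if $f$ attains its maximum at some $v\ne3$, it also attains it at every
vertex joined to $v$ by a crease. By (\ref{creases}), each vertex is joined to
$3$ by a path of creases. Hence $\max f=f_3=0$. The same applies to $-f$, so
$f=0$.
\endproof

\subsection{Completing the Proof}

Let $\zeta$ satisfy (\ref{domain}), and fix $a,c,\lambda$ as in
Lemma~\ref{placed}. Let $\Psi(\xi)$ be the planar torus (\ref{points}) with
$\xi$ in place of $\zeta$. For $\xi$ near $\zeta$ its vertices remain well
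placed, so it is flat of modulus $\xi$ by Lemmas~\ref{flat} and~\ref{modulus}.
Proposition~\ref{lift} and Lemma~\ref{jacobian} supply the two hypotheses of
Proposition~\ref{inflate}. We obtain an origami torus of type $\T$ whose lattice
is similar to $\Z+\Z\zeta$. Scaling $\R^3$ gives every size, and congruent
lattices give isometric tori. Hence $\T$ realizes every lattice.
\endproof

\section{References}

\setlength{\parindent}{0pt}
\setlength{\parskip}{0.6\baselineskip}

[{\bf BZ1}] Y. D. Burago and V. A. Zalgaller, {\it Polyhedral realizations of
developments\/}, Vestnik Leningrad Univ. {\bf 15} (1960) 66--80.

[{\bf BZ2}] Y. D. Burago and V. A. Zalgaller, {\it Isometric piecewise-linear
embeddings of two-dimensional manifolds with a polyhedral metric into
$\R^3$\/}, Algebra i Analiz {\bf 7}(3) (1995) 76--95.

[{\bf DLST}] P. G. Doyle, F. Lander, R. E. Schwartz and S. Trettel,
{\it A Universal $8$-Vertex Origami Torus Triangulation\/}, arXiv:2611.21909
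(2026).

[{\bf DS}] P. G. Doyle and R. E. Schwartz, {\it Collapsibility and Near
Universality for Vertex Minimal Paper Tori\/}, arXiv:2510.12623 (2025).

[{\bf GP}] B. Gonska and A. Padrol, {\it Neighborly inscribed polytopes and
Delaunay triangulations\/}, arXiv:1308.5798 (2013).

[{\bf H}] T. C. Hull, {\it The Combinatorics of Flat Folds: a Survey\/},
arXiv:1307.1065.

[{\bf L}] F. Lander, {\it The two most symmetric flat tori as eight-vertex
paper tori\/}, arXiv:2609.10703 (2026).

[{\bf LT}] F. Lazarus and F. Tallerie, {\it A Universal Triangulation for Flat
Tori\/}, Discrete Comput. Geom. {\bf 71} (2024) 278--307.

[{\bf S}] R. E. Schwartz, {\it Vertex-Minimal Paper Tori\/}, arXiv:2507.14998
(2025).

[{\bf Sc}] L. Schewe, {\it Non-Realizable Minimal Vertex Triangulations of
Surfaces: Showing Non-Realizability using Oriented Matroids and Satisfiability
Solvers\/}, arXiv:0801.2582 (2008).

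[{\bf Ta}] O. Taussky, {\it A recurring theorem on determinants\/}, Amer. Math.
Monthly {\bf 56} (1949) 672--676.

\end{document}
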